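\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{cora}{Corollary A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[The number and the index of minimal surfaces]{The number and the index of minimal surfaces in products of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
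We prove that for every $g\geq2$ and $n\geq3$, a product of $n$ closed hyperbolic surfaces of genus $g$ can contain arbitrarily many stable and unstable minimal surfaces homotopic to the diagonal. We also prove that for every $g\geq 2$ and $n\geq4$ the index of such a surface can equal $3g-3$, which is the largest value allowed by plurisubharmonicity. For $n=3$ we reach $3g-4$. There are consequences for maximal representations into Hermitian Lie groups and for Hitchin representations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The number of minimal surfaces}
Fix a closed oriented surface $\Sigma_g$ of genus $g\geq2$, with Teichm\"uller space $\T_g$. A maximal representation $\sigma:\pi_1(\Sigma_g)\to\PSL(2,\R)^n$ amounts to $n$ marked hyperbolic surfaces $M_1,\dots,M_n$. For $S\in\T_g$, write $\E_\sigma(S)$ for the energy of the harmonic map $S\to\prod_iM_i$ homotopic to the diagonal. The critical points of $\E_\sigma$ correspond to the minimal surfaces in this homotopy class. The index of such a surface is the Morse index of the critical point, and the surface is unstable if its index is positive.

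The function $\E_\sigma$ is proper \cite{SY}, and for $n=2$ it has only one critical point \cite{Sc}. Markovi\'c \cite{Mar} discovered that uniqueness fails for $n\geq3$ in large genus. Markovi\'c, Sagman and Smillie \cite[Theorem A]{MSS} then found, for all $n\geq3$ and $g\geq2$, a representation with an unstable minimal surface, and hence with at least two minimal surfaces. For Hitchin representations in rank at least $3$ and genus at least $3$, Sagman and Smillie \cite{SS} produced unstable minimal surfaces, and also pairs of area minimizers. Recently Deb, Dhochak, Kumar and Prasad \cite{DDKP} obtained open sets of Hitchin representations with three nondegenerate minimal surfaces. These results leave open whether the number of minimal surfaces is bounded in terms of the genus and the group. We show that it is unbounded whenever it is not one.

\begin{thma}
Let $n\geq3$, $g\geq2$ and $N\geq1$. There is a non-empty open set of maximal representations $\sigma:\pi_1(\Sigma_g)\to\PSL(2,\R)^n$ for which $\E_\sigma$ has at least $N$ nondegenerate local minima and at least $N$ nondegenerate critical points of index one.
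\end{thma}

For quasi-Fuchsian $3$-manifolds, arbitrarily many minimal surfaces were constructed by Huang and Wang \cite{HW}, using barriers that are particular to codimension one. Theorem A passes to other groups through the maximal polydisk.

\begin{cora}
Let $G$ be an adjoint simple Lie group of Hermitian type and real rank at least $3$. For all $g\geq2$ and $N\geq1$, some maximal representation $\pi_1(\Sigma_g)\to G$ has at least $N$ equivariant minimal surfaces in the symmetric space of $G$.
\end{cora}

The condition on the rank is sharp, because uniqueness holds in rank $2$ \cite{CTT}.

\subsection{The index}
The energy functional is plurisubharmonic \cite{Tro,To}. As noted in \cite{SS}, the index is therefore at most $3g-3$. In the other direction, the examples of \cite{MSS} coming from flat $3$-tori have index at least $2g/3-1$, by a theorem of Ros \cite{Ros}. Our second result is that the upper bound is attained.

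\begin{thmb}
Let $g\geq2$. For every $n\geq4$, there is a maximal representation $\sigma:\pi_1(\Sigma_g)\to\PSL(2,\R)^n$ such that $\E_\sigma$ has a critical point of index exactly $3g-3$. For $n=3$, there is one with a critical point of index at least $3g-4$.
\end{thmb}

\begin{corb}
Let $g\geq2$. For every $m\geq8$, some Hitchin representation $\pi_1(\Sigma_g)\to\PSL(m,\R)$ has an equivariant minimal surface of index exactly $3g-3$. For $m=6,7$, some Hitchin representation has one of index at least $3g-4$.
\end{corb}

We do not know whether index $3g-3$ occurs for $n=3$, or whether a single representation can have infinitely many minimal surfaces. Our proof of Theorem A uses the product structure, and does not apply to Hitchin representations into simple groups.

\subsection{Minimal surfaces in products of $\R$-trees}
As in \cite{MSS}, we let the hyperbolic surfaces degenerate to $\R$-trees, so that the energy becomes a sum of extremal lengths. Call a compact set $D\subset\T_g$ a \emph{well} of a continuous function $E$ if $\min_DE<\min_{\partial D}E$. A well contains a local minimum, and it survives small uniform perturbations of $E$.

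\begin{thmc}
For every $g\geq2$, there are weighted multicurves $F_1,F_2,F_3$ on $\Sigma_g$ with the following property. Given $N$, for all sufficiently small $\epsilon>0$ the function $\Ext_{F_1}+\Ext_{F_2}+\epsilon\Ext_{F_3}$ has $N$ wells with disjoint interiors.
\end{thmc}

We take $F_1$ and $F_2$ disjoint from a separating curve $\gamma$. The first two terms are then invariant under the Dehn twist about $\gamma$, and they favour pinching $\gamma$. The cost of keeping the neck open depends periodically, and non-trivially, on the twisting angle. The curve $F_3$ crosses $\gamma$, so the third term keeps the neck open, but it barely notices a bounded amount of twisting. A new well appears with every half twist.

\subsection{Minimal surfaces in $\R^n$}
Holomorphic quadratic differentials $\phi_1,\dots,\phi_n$ with sum zero define a minimal surface in $\R^n$, up to translations and sign changes of the coordinates. Let $\ind(\phi)$ be its index for the area, among variations that respect the sign changes (Definition \ref{def:index}). The results of \cite{MSS} reduce Theorem B to the following.

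\begin{thmd}
For every $g\geq2$, some closed Riemann surface of genus $g$ carries four holomorphic quadratic differentials with sum zero and $\ind(\phi)\geq3g-3$. Some closed Riemann surface of genus $g$ carries three with sum zero and $\ind(\phi)\geq3g-4$.
\end{thmd}

The starting point is an example of index $3$ on the sphere punctured at the vertices of the regular octahedron. We then split punctures and glue them in pairs, in the spirit of Traizet's method of opening nodes \cite{Tra}. Each operation adds one complex modulus, and we arrange that it adds one unstable direction. The example rests on a failure of convexity for extremal length. Such failures were first found by Lenzhen and Rafi \cite{LR}, and were related to minimal surfaces by Sagman \cite{Sa}. Extremal lengths on the punctured octahedron are studied in \cite{FMV}.

\section{Preliminaries}

\subsection{Harmonic maps to hyperbolic surfaces}
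For a map $h$ on a Riemann surface $S$, put $e(h)=|dh|^2dA$ and $\mathcal E(S,h)=\int_Se(h)$. The Hopf differential is $\phi(h)=\langle h_z,h_z\rangle dz^2$. We have $e(h)\geq4|\phi(h)|$, with equality for real-valued $h$. If $S^\nu$ is the complex structure with Beltrami form $\nu$, the Reich--Strebel formula (see \cite[Section 3.1]{MSS}) reads
\begin{equation}\label{RS}
\mathcal E(S^\nu,h)=\int_S\frac{(1+|\nu|^2)\,e(h)-8\re(\phi(h)\nu)}{1-|\nu|^2}.
\end{equation}

For a marked hyperbolic surface $M$, let $\E_M(S)$ be the energy of the harmonic map $h:S\to M$ respecting the markings. Thus $\E_\sigma=\sum_i\E_{M_i}$. The function $\E_M(S)$ is smooth in $(S,M)$ \cite{EL}, and its differential in $S$ is $\mu\mapsto-8\re\int\phi(h)\mu$. For fixed $S$, the map $M\mapsto\phi(h)$ is a diffeomorphism from $\T_g$ onto the space of holomorphic quadratic differentials on $S$ \cite{Hi,W1}. Moreover, by \cite[Lemma 3.2]{W1},
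\begin{equation}\label{wolf}
0\leq\int_S\big(e(h)-4|\phi(h)|\big)\leq C(g).
\end{equation}

\subsection{Harmonic maps to $\R$-trees}
Let $F$ be a weighted multicurve on a closed or punctured Riemann surface $X$. Its dual tree has an edge for each lift of a component of $F$ to the universal cover, and the length of the edge is the weight. By the Dirichlet principle for measured foliations, the extremal length $\Ext_F(X)$ is the least energy of an equivariant locally Lipschitz map to this tree (see \cite{GM,W2}). It is continuous on Teichm\"uller space. We use two known facts.

\begin{thm}[Gardiner--Masur \cite{GM}]\label{GM}
We have $\Ext_{F_1}(X)+\Ext_{F_2}(X)\geq2\,i(F_1,F_2)$. Equality holds exactly when $F_1$ and $F_2$ represent the vertical and horizontal foliations of one integrable holomorphic quadratic differential on $X$. For given non-zero $F_1,F_2$, this happens at no more than one point of Teichm\"uller space.
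\end{thm}

\begin{lem}\label{approx}
For every weighted multicurve $F$ on $\Sigma_g$, there are hyperbolic structures $M^t$ such that $t^{-1}\E_{M^t}\to\Ext_F$ uniformly on compact sets as $t\to\infty$.
\end{lem}
\begin{proof}
Pointwise convergence is \cite[Lemma 3.8]{MSS}, applied to a quadratic differential whose vertical foliation is a suitable multiple of $F$. A $K$-quasiconformal map changes energy by a factor of at most $K$, so the functions $\log\E_{M^t}$ are equicontinuous.
\end{proof}

\section{Minimal surfaces in products of $\R$-trees}
In this section we prove Theorem C, and then Theorem A.

\subsection{Plumbing}
Let $X'$ and $X''$ be translation surfaces of genus $1$ and $g-1$, tiled by squares of side $4$. Choose vertices $p'\in X'$ and $p''\in X''$ of cone angle $2\pi$, after subdividing and rescaling if necessary. Let $z$ and $w$ be the flat coordinates centered at these points. The vertical midlines of the squares of $X'$, with weight $4$, form a multicurve $F_1'$, and the horizontal midlines form a multicurve $F_2'$. They represent the two foliations of $dz^2$, and all their components are non-trivial in homology. Define $F_1''$ and $F_2''$ on $X''$ in the same way.

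Let $B$ be a small closed ball about $0$ in $\C^{3g-4}$. Choose a smooth family of deformations $(X_m',X_m'')$, $m\in B$, that embeds $B$ in the Teichm\"uller space of $(X'-p')\sqcup(X''-p'')$. We take it to be given by smooth Beltrami forms that vanish for $m=0$, and on the disks $|z|<3/2$ and $|w|<3/2$ for all $m$. For $\tau=\theta+iL$ with $L>0$, set $s=e^{i\tau}$. Remove the disks $|z|<|s|$ and $|w|<|s|$, and glue by $zw=s$. The result is a surface $S(m,\tau)$ of genus $g$.

The \emph{neck} is the annulus $|s|\leq|z|\leq1$. Writing $z=e^{i(x+iy)}$ identifies it with the cylinder $x\in\R/2\pi\Z$, $0\leq y\leq L$. We mark the surfaces compatibly, using maps that are the identity off the neck and affine on it. Thus $\tau\mapsto\tau+2\pi$ is a Dehn twist about the core curve $\gamma$. For $B$ small and $L_0$ large, $(m,\tau)\mapsto S(m,\tau)$ is a homeomorphism from a neighbourhood of $B\times\{L\geq L_0\}$ onto an open subset of $\T_g$; these are the usual plumbing coordinates \cite{HK}. From now on $L\geq L_0$.

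Put $F_i=F_i'+F_i''$ for $i=1,2$. Let $F_3$ be any simple closed curve with $\ell=i(F_3,\gamma)>0$. We write
\[
H=\Ext_{F_1}+\Ext_{F_2},\qquad J=\Ext_{F_3},\qquad H_0=2\,i(F_1,F_2).
\]
Note that $H_0$ is twice the total area of $X'\sqcup X''$.

\subsection{The first two trees}
\begin{lem}\label{local}
We have $H>H_0$ on $\T_g$. If $H(m_j,\tau_j)\to H_0$ and $\theta_j$ is bounded, then $L_j\to\infty$ and $m_j\to0$.
\end{lem}
\begin{proof}
Since $\gamma$ is disjoint from $F_1$ and $F_2$, they are not the two foliations of a quadratic differential on a closed surface. So $H>H_0$ by Theorem \ref{GM}, and $L_j\to\infty$ by compactness.

Let $H_\infty(m)$ be the sum of the extremal lengths of $F_1',F_2'$ on $X_m'-p'$ and of $F_1'',F_2''$ on $X_m''-p''$. It is continuous on $B$. By Theorem \ref{GM} it is at least $H_0$, with equality only at $m=0$. Hence it suffices to prove
\begin{equation}\label{cone}
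H_\infty(m)\leq(1+C/L)\,H(m,\tau).
\end{equation}

Let $f$ be the harmonic map from the universal cover of $S(m,\tau)$ to the tree of $F_i$, and consider a lift of the neck that is invariant under $\gamma$. The element $\gamma$ is null-homologous, so it fixes no edge of the tree. It therefore fixes exactly one point $v$, and every segment $[q,\gamma q]$ contains $v$. It follows that
\[
d(f(x,y),v)\leq\int_0^{2\pi}|f_x(x',y)|\,dx'.
\]
Choose a subcylinder of height $1$ carrying at most $1/\lfloor L\rfloor$ of the energy of $f$. On it, replace $f$ by the point of $[v,f]$ at distance $\chi(y)d(f,v)$ from $v$. Here $0\leq\chi\leq1$ is a fixed profile, equal to $1$ near the ends and $0$ near the middle. By the displayed inequality, the total energy grows by a factor of at most $1+C/L$.

Now cut along the middle circle, and extend both halves by constants over the missing punctured disks. Retract the two maps onto the subtrees dual to $F_i'$ and $F_i''$. This gives competitors for the two extremal lengths, and proves \eqref{cone}.
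\end{proof}

The next two lemmas show that the cost of opening the neck depends on $\theta$.

\begin{lem}\label{lower}
For $\theta\in\pi\Z$, we have $H(m,\tau)\geq H_0+(8\pi-o(1))e^{-L}$ as $m\to0$ and $L\to\infty$.
\end{lem}
\begin{proof}
Let $\alpha_1',\alpha_2'$ be the cohomology classes of $\re dz$ and $\operatorname{Im}dz$ on $X'$, and define $\alpha_1'',\alpha_2''$ on $X''$ likewise. We view them as classes on $S(m,\tau)$, with the Hodge inner product. Co-orienting the components of $F_i$ folds its tree onto $\R$ by a $1$-Lipschitz map, as in \cite[Section 4.1]{MSS}. The two sides can be co-oriented independently, so $\Ext_{F_i}\geq\|\alpha_i'\pm\alpha_i''\|^2$ for both signs. Also
\[
\|\alpha_1'\|^2+\|\alpha_2'\|^2\geq2\int\alpha_1'\wedge\alpha_2'=2\operatorname{Area}(X'),
\]
and similarly for $X''$. Therefore
\begin{equation}\label{hodge}
H\geq H_0+2|\langle\alpha_1',\alpha_1''\rangle|+2|\langle\alpha_2',\alpha_2''\rangle|.
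\end{equation}

The asymptotics of these inner products are classical \cite{Fay}; we include the short computation. Fix $i$. On the closed surfaces $X_m'$ and $X_m''$, write the harmonic representatives of $\alpha_i'$ and $\alpha_i''$ on the disks as $du'$ and $du''$, with
\[
u'=\re\sum_{k\geq1}a_kz^k,\qquad u''=\re\sum_{k\geq1}b_kw^k.
\]
Let $\chi$ be a cut-off function, equal to $1$ for $|w|\leq1/2$ and $0$ for $|w|\geq3/4$. Define a closed form $\omega'$ on $S(m,\tau)$ to be the harmonic form of $X_m'$ on one side of the neck, $d(\chi u')$ on the neck, and $0$ on the other side. It represents $\alpha_i'$.

The form $\omega'$ is harmonic outside the fixed annulus $1/2\leq|w|\leq3/4$. There $\Delta(\chi u')$ is $O(|s|)$ and has integral zero. The Poincar\'e inequality on this annulus gives $|\langle\omega',d\xi\rangle|\leq C|s|\,\|d\xi\|$ for all functions $\xi$. So the exact part of $\omega'$ has norm $O(|s|)$. Defining $\omega''$ symmetrically, we get $\langle\alpha_i',\alpha_i''\rangle=\langle\omega',\omega''\rangle+O(|s|^2)$.

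Apply Green's formula on the two sides of the circle $|z|=|w|=r$, where $r=|s|^{1/2}$:
\[
\langle\omega',\omega''\rangle=-\int_0^{2\pi}r\big(u''\,\partial_{|z|}u'+u'\,\partial_{|w|}u''\big)dx=-2\pi\re(a_1b_1s)+O(|s|^2).
\]
All errors are uniform in $m$. As $m\to0$, the product $a_1b_1$ tends to $1$ for $i=1$ and to $-1$ for $i=2$. Since $s=\pm e^{-L}$, the lemma follows from \eqref{hodge}.
\end{proof}

\begin{lem}\label{upper}
There is a constant $0<\Lambda<8\pi$ such that $H(0,\tau)\leq H_0+\Lambda e^{-L}$ for $\theta\in\frac\pi2+\pi\Z$ and $L$ large.
\end{lem}
\begin{proof}
Let $r=e^{-L/2}$. Collapsing the vertical leaves of $X'-p'$ and $X''-p''$ gives equivariant maps to the tree of $F_1$, of total energy $H_0/2$. Precompose them, in each of the two unit disks, with the radial map
\[
\varrho\mapsto\frac{\varrho-r^2/\varrho}{1-r^2},\qquad r\leq\varrho\leq1.
\]
Both maps now send the middle circle of the neck to the fixed point of $\gamma$. So they fit together into an equivariant map $f$ on the universal cover of $S(0,\tau)$.

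On the half $r\leq|z|\leq1$ of the neck, $f$ has the same pullback metric as the harmonic function $(1-r^2)^{-1}(|z|-r^2/|z|)\cos x$. The energy of this function is $\pi(1+r^2)/(1-r^2)$, while the original map had energy $\pi$ on the disk. The other half is the same. Thus $f$ has energy $H_0/2+4\pi r^2+O(r^4)$. The same construction bounds $\Ext_{F_2}$ by this quantity.

We now improve $f$. Write $z=re^{\eta+ix}$, so that $w=re^{-\eta+i(\theta-x)}$. Since $\theta\in\frac\pi2+\pi\Z$, the pullback metric of $f$ on $|\eta|\leq1$ is that of $2r(1-r^2)^{-1}U$, where
\[
U=\sinh\eta\,\cos x\quad(\eta\geq0),\qquad U=\sinh\eta\,\sin x\quad(\eta\leq0).
\]
Precompose $U$ with the flow of $\psi(\eta)\cos(2x)\,\partial_\eta$, where $\psi$ is supported in $(-1,1)$ and $\psi(0)=1$. The tensor $2\,dU\otimes dU-|dU|^2(d\eta^2+dx^2)$ is divergence free on each side of $\eta=0$. So the first variation of the energy is the boundary term
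\[
-\int_0^{2\pi}\cos(2x)\big(U_\eta(0^+,x)^2-U_\eta(0^-,x)^2\big)dx=-\pi.
\]
Hence a fixed diffeomorphism, supported in $|\eta|<1$ and isotopic to the identity there, lowers the energy of $U$ by some $c>0$. It lowers the energy of $f$ by at least $4cr^2$. We conclude that $H(0,\tau)\leq H_0+(8\pi-4c)r^2+O(r^4)$.
\end{proof}

\subsection{The third tree}
\begin{lem}\label{third}
We have $J(m,\tau)\geq\ell^2L/2\pi$. Moreover, if $b>0$ is fixed and $\theta,\theta'$ stay bounded, then as $m\to0$ and $L\to\infty$,
\[
J(0,\theta'+i(L-b))\leq J(m,\theta+iL)-\frac{\ell^2b}{2\pi}+o(1).
\]
\end{lem}
\begin{proof}
Let $f$ be the harmonic map for $S(m,\tau)$ to the tree of $F_3$. The element $\gamma$ has translation length $\ell$ on this tree. Integrating over the neck and using Cauchy--Schwarz,
\begin{equation}\label{fx}
\int|f_x|^2\geq\frac{\ell^2L}{2\pi}.
\end{equation}
This is the first claim.

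Fix an equivariant Lipschitz map for $S(0,iL_0)$ which, on the neck, depends only on $x$ and runs along the axis of $\gamma$ at constant speed. Transporting it by the marking gives
\[
J(m,\tau)\leq\frac{\ell^2L}{2\pi}\Big(1+\frac{\theta^2}{L^2}\Big)+C.
\]
By \eqref{fx}, the energy of $f$ off the neck and the integral of $|f_y|^2$ over the neck are therefore bounded, and $\int|f_x|^2=O(L)$.

Let $L'=L-b$. Precompose $f$ with the change of marking $S(0,\theta'+iL')\to S(m,\tau)$. Off the neck its dilatation tends to $1$, so the energy there changes by $o(1)$. On the neck it is the map $(x,y)\mapsto(x+(\theta-\theta')y/L',\,Ly/L')$, so the new energy is at most
\[
\frac{L'}{L}\int|f_x|^2+\Big(\frac{|\theta-\theta'|}{L'}|f_x|+\frac{L}{L'}|f_y|\Big)^2
=\Big(1-\frac bL\Big)\int|f_x|^2+\int|f_y|^2+O(L^{-1/2}).
\]
A second use of \eqref{fx} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems C and A}
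\begin{proof}[Proof of Theorem C]
For $k\in\Z$, let
\[
D_k=\{(m,\tau):m\in B,\ k\pi\leq\theta\leq(k+1)\pi,\ L\geq L_0\}.
\]
These sets have disjoint interiors. By Lemma \ref{third}, $H+\epsilon J$ is proper on $D_k$. We claim that for fixed $k$ and small $\epsilon$, its minimum over $D_k$ is not attained on $\partial D_k$. Truncating $D_1,\dots,D_N$ at a large value of $L$ then gives the required wells.

Suppose instead that $(m_j,\tau_j)\in\partial D_k$ minimizes $H+\epsilon_jJ$ over $D_k$, with $\epsilon_j\to0$. By Lemmas \ref{local} and \ref{upper}, $\inf_{D_k}H=H_0$. So the minimum values tend to $H_0$, and $H(m_j,\tau_j)\to H_0$. Lemma \ref{local} gives $m_j\to0$ and $L_j\to\infty$. For large $j$, the only part of the boundary that remains is $\theta_j\in\pi\Z$.

Choose $b>0$ with $\Lambda e^b<8\pi$, and compare $(m_j,\tau_j)$ with the point
\[
\big(0,\ (k+\tfrac12)\pi+i(L_j-b)\big)\in D_k.
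\]
For large $j$, the value of $H$ is smaller at this point by Lemmas \ref{lower} and \ref{upper}. The value of $J$ is smaller by Lemma \ref{third}. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\epsilon$ so that Theorem C gives $N+1$ wells. Apply Lemma \ref{approx} to $F_1$, $F_2$ and $\sqrt\epsilon F_3$, and keep any other hyperbolic factors fixed. We obtain representations $\sigma_t$ with $t^{-1}\E_{\sigma_t}\to H+\epsilon J$ uniformly on compact sets. So the same sets are wells of $\E_\sigma$ for all $\sigma$ in a non-empty open set $\mathcal U$.

The Hopf differential for $(S,\sigma)$ is the sum of those of the factors, so it is a submersive function of $M_1$. Hence the pairs $(S,\sigma)$ with $S$ critical for $\E_\sigma$ form a manifold. The regular values of its projection to $\sigma$ are the representations for which $\E_\sigma$ is Morse. By Sard's theorem, $\mathcal U$ contains one. (The same argument is used for Hitchin representations in \cite{DDKP}.)

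For this $\sigma$, the function $\E_\sigma$ is a proper positive Morse function on a connected manifold, with at least $N+1$ local minima. It therefore has at least $N$ critical points of index one. Finitely many nondegenerate critical points persist, with their indices, for all nearby representations.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $n$ be the rank of $G$. The maximal polydisk is a totally geodesic holomorphic copy of $(\mathbb H^2)^n$ in the symmetric space, with equally scaled factors, induced by a homomorphism $\mathrm{SL}(2,\R)^n\to G$. Lift a representation from Theorem A to $\mathrm{SL}(2,\R)^n$ and compose with this homomorphism. The result is maximal \cite{BIW}, and minimal surfaces in the polydisk remain minimal in the symmetric space.
\end{proof}

\section{The second variation}

\subsection{Energy and area}
A \emph{minimal tuple} on a Riemann surface $X$ is a collection $\phi=(\phi_1,\dots,\phi_n)$ of holomorphic quadratic differentials with sum zero. Some of them may vanish identically. Locally, away from the isolated zeros, write $\phi_i=a_i^2dz^2$ and $u_i=2\re\int a_i\,dz$. Then $u=(u_1,\dots,u_n)$ is conformal and harmonic.

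A \emph{variation} is a collection $w=(w_1,\dots,w_n)$ in which $w_i$ is a smooth real function, compactly supported in $\{\phi_i\neq0\}$, and defined up to the same sign as $a_i$. In other words, $w_i$ is an odd function on the double cover where $\sqrt{\phi_i}$ is defined.

Deform $X$ by compactly supported Beltrami forms $r\mu+O(r^2)$, and deform $u$ with compact support to $u+rw+O(r^2)$. The second order terms of these paths do not affect the second derivative of the energy, since $u$ is conformal and harmonic. Expanding $4\sum_i|\partial_{\bar z}u_i-\nu\,\partial_zu_i|^2/(1-|\nu|^2)$, we find that this second derivative is $8Q(\mu,w)$, where
\begin{equation}\label{Qmu}
Q(\mu,w)=\sum_i\int\Big(|\partial_zw_i|^2-4\re(\mu a_i\partial_zw_i)+2|\mu a_i|^2\Big)dx\,dy.
\end{equation}
The integrand is minimized by $\mu(w)=\overline{\sum_ia_i\partial_zw_i}\,/\sum_i|a_i|^2$, and the minimum is
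\begin{equation}\label{Q}
Q(w)=\int\Big(\sum_i|\partial_zw_i|^2-\frac{2\,|\sum_ia_i\partial_zw_i|^2}{\sum_i|a_i|^2}\Big)dx\,dy.
\end{equation}
Minimizing the energy over complex structures gives twice the area, so $Q(w)$ is a positive multiple of the second variation of area.

\begin{defn}\label{def:index}
The index $\ind(\phi)$ is the supremum of the dimensions of spaces of variations on which $Q(w)$ is negative definite.
\end{defn}

By \eqref{Q}, the index is unchanged when all the $\phi_i$ are multiplied by the same non-zero complex number.

\begin{lem}\label{cutoff}
Suppose that $X$ is a closed surface minus finitely many points, at which the $\phi_i$ are meromorphic. Then $\ind(\phi)$ is unchanged if we allow each $w_i$ to be smooth and bounded on $\{\phi_i\neq0\}$ with finite Dirichlet integral. It is also unchanged if we require the supports to avoid a given finite set.
\end{lem}
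\begin{proof}
We use the log cut-off trick, as in \cite[Section 4.4]{MSS}. There are functions $0\leq\chi_\delta\leq1$ vanishing near a given finite set, tending to $1$ elsewhere, and with Dirichlet integral tending to $0$. For $w$ as in the statement, $\chi_\delta w\to w$ in the Dirichlet seminorm. Since $|Q(w)|\leq\sum_i\int|\partial_zw_i|^2$, the form $Q$ is continuous for this seminorm. So negative definiteness on a finite dimensional space is preserved for small $\delta$.
\end{proof}

\begin{lem}\label{glue}
Let $\phi^\epsilon$ be minimal tuples on surfaces $X_\epsilon$, and let $\psi^1,\dots,\psi^k$ be minimal tuples on $Y_1,\dots,Y_k$, with $\ind(\psi^j)\geq d_j$ for integers $d_j$. Suppose that any relatively compact open sets $U_j\subset Y_j$ embed conformally and disjointly in $X_\epsilon$ for small $\epsilon$, in such a way that non-zero constant multiples of the pullbacks of $\phi^\epsilon$ converge uniformly to $\psi^j$. Then $\ind(\phi^\epsilon)\geq\sum_jd_j$ for small $\epsilon$.
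\end{lem}
\begin{proof}
Choose a negative definite space of dimension $d_j$ on each $Y_j$. The $i$th components of its elements are supported in a compact set on which $\psi_i^j\neq0$. On that set the square roots converge, so the variations transplant to $X_\epsilon$, and the forms \eqref{Q} converge. Variations with disjoint supports are orthogonal for $Q$.
\end{proof}

\subsection{From $\R^n$ to hyperbolic surfaces}
The next statement is contained in \cite[Theorem B2 and Proposition 5.1]{MSS} when no $\phi_i$ is zero. We recall the argument, which does not need this assumption.

\begin{prop}\label{transfer}
Let $\phi$ be a minimal tuple on $S\in\T_g$ with $\ind(\phi)\geq d$. Let $\sigma_t$ be the maximal representation whose harmonic maps $h_i^t:S\to M_i^t$ have Hopf differentials $t\phi_i$. For large $t$, the point $S$ is a critical point of $\E_{\sigma_t}$ of index at least $d$.
\end{prop}
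\begin{proof}
The point $S$ is critical because $\sum_i\phi_i=0$. Let $W$ be a $d$-dimensional space of variations on which $Q$ is negative definite. For $w\in W$, let $\mu=\mu(w)$, and let $f_i^r$ be the flow of the vector field $w_i\nabla u_i/|\nabla u_i|^2$. This field is single valued, and $u_i\circ f_i^r=u_i+rw_i+O(r^2)$.

The energy of $h_i^t\circ f_i^r$ on $S^{r\mu}$ is the energy of $h_i^t$ for a smooth path of complex structures that does not depend on $t$. By \eqref{RS}, its second derivative in $r$ is a bounded linear functional of $(e(h_i^t),\phi(h_i^t))\in L^1$. By \eqref{wolf}, this pair divided by $t$ converges to $(4|\phi_i|,\phi_i)=(e(u_i),\phi(u_i))$. Hence
\[
\frac1t\,\frac{d^2}{dr^2}\Big|_{r=0}\sum_i\mathcal E(S^{r\mu},h_i^t\circ f_i^r)\longrightarrow8Q(w),
\]
uniformly on the unit sphere of $W$. The sum bounds $\E_{\sigma_t}(S^{r\mu})$ from above, with equality at $r=0$. So for large $t$, the Hessian of $\E_{\sigma_t}$ is negative on the class of $\mu(w)$ for every $w\neq0$. As $\mu(w)$ is linear in $w$, the index is at least $d$.
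\end{proof}

\section{Minimal surfaces of maximal index}

\subsection{The octahedron}
\begin{prop}\label{octa}
On $\hat\C-\{0,\infty,\pm1,\pm i\}$, the minimal tuple
\[
\phi_k=\Big(\frac1{z-i^k}-\frac1{z-i^{k+1}}\Big)\frac{dz^2}{z},\qquad k=1,2,3,4,
\]
has index at least $3$.
\end{prop}
\begin{proof}
Indices are taken modulo $4$. The differential $\phi_k$ has simple poles at $0,\infty,i^k,i^{k+1}$, and no zeros. Let $T_k$ be the torus that doubly covers the sphere with these four branch points. The short arc of the unit circle from $i^k$ to $i^{k+1}$ lifts to a closed curve in $T_k$. Let $\omega_k$ be the harmonic form Poincar\'e dual to this curve. The square of its $(1,0)$-part descends to a non-zero multiple of $\phi_k$. By the symmetry $z\mapsto iz$, the multiple does not depend on $k$. After rescaling $\phi$, we therefore have $\omega_k=\pm du_k$.

Given $v\in\R^4$ with $\sum v_k=0$, choose a smooth vector field, linear in $v$, that vanishes near $0$ and $\infty$ and equals the rotation field of angular speed $v_k$ near $i^k$. Pull back the complex structure by its flow at time $r$. This is the deformation that moves $i^k$ to $i^ke^{irv_k}$. Its Beltrami form $r\mu+O(r^2)$ vanishes near the six points.

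The harmonic representative of $[\omega_k]$ on the deformed torus is $\omega_k^r=\omega_k+d\xi_k^r$. Here $\xi_k^r$ is smooth, is odd under the deck involution, and vanishes for $r=0$. Put $w_k=\partial_r\xi_k^r|_{r=0}$. Then $w$ is linear in $v$ and is allowed by Lemma \ref{cutoff}. Taking account of the double covers,
\begin{equation}\label{Hess}
\frac{d^2}{dr^2}\Big|_{r=0}\sum_k\|\omega_k^r\|^2=16\,Q(\mu,w)\geq16\,Q(w).
\end{equation}

We compute the left side. After the deformation, the $k$th arc has length $2\beta_k$, where $\beta_k=\frac\pi4+\frac r2(v_{k+1}-v_k)$. Let $R$ be the complement in the sphere of this arc and of the ray from $0$ to $\infty$ opposite to its midpoint. By reflection symmetry, the two slits lift to parallel closed geodesics, which cut the flat torus into two copies of $R$. So $\|\omega_k^r\|^2=1/(2\operatorname{Mod}R)$.

A square root followed by a M\"obius map takes $R$ to the unit disk minus a centered segment of half-length $\tan(\beta_k/4)$. This is equivalent to the Gr\"otzsch ring with parameter $\sin(\beta_k/2)$. Let $K$ and $E$ be the complete elliptic integrals with modulus $\kappa=\sin(\beta/2)$, and let $K'$ and $E'$ be those with the complementary modulus. The Gr\"otzsch ring has modulus $K'/4K$, so
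\[
\|\omega_k^r\|^2=2h(\beta_k),\qquad h(\beta)=K/K'.
\]
The left side of \eqref{Hess} is thus $\frac12h''(\pi/4)\sum_k(v_{k+1}-v_k)^2$. It remains to show that $h''(\pi/4)<0$.

The standard differentiation formulas and Legendre's relation give
\[
h'(\beta)=\frac{\pi}{2K'^2\sin\beta},\qquad\frac{dK'}{d\beta}=-\frac{E'-\kappa^2K'}{\sin\beta}.
\]
Since $\cos\beta+2\kappa^2=1$, it follows that
\[
\frac{d}{d\beta}\big(K'^2\sin\beta\big)=K'(K'-2E').
\]
So we need $K'>2E'$ at $\kappa=\sin(\pi/8)<0.383$. Two steps of the arithmetic-geometric mean give the first estimate below, and Cauchy--Schwarz gives the second:
\[
K'\geq\frac{2\pi}{(1+\sqrt\kappa)^2}>0.763\,\pi,\qquad2E'\leq\pi\sqrt{\frac{1+\kappa^2}{2}}<0.758\,\pi.
\]
Hence $Q(w)<0$ for all non-zero $v$ in a space of dimension $3$.
\end{proof}

\subsection{Two unstable models}
The first model will describe a puncture splitting in two. Its proof is the argument of \cite[Theorem D]{MSS}.

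\begin{lem}\label{bubble}
On $\C-\{0,1\}$, the minimal tuple
$\displaystyle\Big(\frac1\zeta,\ -\frac1{\zeta-1},\ \frac1{\zeta(\zeta-1)}\Big)d\zeta^2$
has index at least $1$.
\end{lem}
\begin{proof}
Let $a=(a_1,a_2,a_3)$ be the square roots, and let $N=i\,(a\times\bar a)/|a|^2$ be the unit normal. The product $a_1a_2a_3=\pm i/(\zeta(\zeta-1))$ is single valued. So the monodromy of $a$ consists of diagonal sign matrices of determinant $1$, and $N$ has the same monodromy as $a$. The Gauss map $N$ is algebraic, so it has finite Dirichlet integral, and Lemma \ref{cutoff} allows $w=N$.

Since the surface is minimal, $\partial_\zeta N$ is a multiple of $\bar a$. So \eqref{Q} gives $Q(N)=-\int|\partial_\zeta N|^2$. This is negative, because the three differentials are not proportional.
\end{proof}

The second model will describe a neck. It includes the helicoid as a special case.

\begin{lem}\label{neck}
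Let $\rho,\rho'\in\C^n$ satisfy $\sum\rho_i=\sum\rho_i'=0$. Suppose that $\rho_j\rho_j'\neq0$ for some $j$, and that $\rho_l'=0$ for some $l$. Then there is $c\in\C^n$ with $\sum c_i=0$ such that the minimal tuple
\[
\psi_i=\big(\rho_i\zeta+c_i+\rho_i'\zeta^{-1}\big)\frac{d\zeta^2}{\zeta^2}
\]
on $\C^*$ has index at least $1$.
\end{lem}
\begin{proof}
We may assume $l=n$. For $i<n$, choose square roots $A_i$ of $\rho_i$ and $B_i$ of $\rho_i'$. Changing the sign of $B_j$ if necessary, we have $\lambda=\sum_{i<n}A_iB_i\neq0$. Set $c_i=2A_iB_i$ for $i<n$, and $c_n=-2\lambda$. In the coordinate $s=x+iy=\log\zeta$,
\[
u_i=4\re\big(A_ie^{s/2}-B_ie^{-s/2}\big)\quad(i<n),\qquad\psi_n=(\rho_ne^s-2\lambda)\,ds^2.
\]

Choose $t\in\C$ with $\re(\lambda t^2)<0$. For $R$ large, let $\chi(x)$ be a smooth function equal to $0$ for $x\leq-2R$ and $1$ for $x\geq-R$, with $|\chi'|\leq2/R$. Give the cylinder the complex structure with coordinate $s_r=s+rt\chi(x)$. Its Beltrami form is $rt\chi'/(2+rt\chi')$.

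We do not vary $u_n$. Since $\psi_n/ds^2$ is bounded on $x\leq0$, formula \eqref{RS} shows that the second derivative of its energy is $O(\int\chi'^2)=O(1/R)$.

For $i<n$, the function
\[
U_i^r=4\re\big(A_ie^{(s_r-rt)/2}-B_ie^{-s_r/2}\big)
\]
is harmonic for the new structure. With $b=e^{-rt/2}-1$, the difference $\delta_i=U_i^r-u_i$ equals $-4\re(bB_ie^{-s/2})$ for $x\geq-R$, and $4\re(bA_ie^{s/2})$ for $x\leq-2R$. Given $X>2R$, we deform $u_i$ to $u_i+\eta\delta_i$. Here $\eta(x)$ is a cut-off function with uniformly bounded derivative, equal to $1$ on $|x|\leq X$ and $0$ on $|x|\geq X+1$.

By Green's formula, the energy on $|x|\leq X$ is a boundary integral of $U_i^r\partial_xU_i^r$. At each end this product consists of a growing exponential that does not depend on $r$, and a decaying one. So this part of the energy changes by $O(e^{-X})$. On $|x|\geq X$, Green's formula gives the change
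\[
-2\int_{x=X}\delta_i\,\partial_xu_i\,dy+2\int_{x=-X}\delta_i\,\partial_xu_i\,dy+O(e^{-X})=32\pi\re(bA_iB_i)+O(e^{-X}).
\]
The error terms obey the same bounds after differentiating twice in $r$. Summing over $i$, the second derivative of the total energy is
\[
8\pi\re(\lambda t^2)+O(1/R)+O(e^{-X}).
\]
This is negative for large $R$ and $X$. It equals $8Q(\mu,w)\geq8Q(w)$ for a variation $w$ allowed by Lemma \ref{cutoff}.
\end{proof}

\subsection{Splitting and gluing punctures}
In this subsection $n\geq3$. By the residue of $(\rho/z+O(1))\,dz^2$ in the coordinate $z$ we mean $\rho$.

\begin{defn}
A minimal tuple on $\hat\C-\{0,\infty,p_1,\dots,p_l\}$ is a \emph{chain of length $l$} if the following hold.
\begin{enumerate}
\item Each $\phi_i$ has at most simple poles at the punctures.
\item There are indices $i_1,\dots,i_l,i_{l+1}=i_1$ such that $p_j$ is a pole of exactly two of the differentials, namely $\phi_{i_j}$ and $\phi_{i_{j+1}}$.
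\item At each of $0$ and $\infty$, at most one $\phi_i$ is regular.
\end{enumerate}
\end{defn}

\begin{lem}\label{split}
If there is a chain of length $l$ and index at least $d$, then there is one of length $l+1$ and index at least $d+1$.
\end{lem}
\begin{proof}
Let $p=p_1$. Renumber so that $\phi_1$ and $\phi_2$ have poles at $p$, with residues $\rho$ and $-\rho$. For small $\epsilon>0$, put
\[
\delta_\epsilon=\frac{\rho\,p\,\epsilon\;dz^2}{z(z-p)(z-p-\epsilon)}.
\]
This has simple poles at $0,\infty,p,p+\epsilon$, and its residue at $p$ is $-\rho$. Replace $\phi_2$ by $\phi_2-\delta_\epsilon$ and $\phi_3$ by $\phi_3+\delta_\epsilon$. Now $p$ is a pole of exactly the first and third differentials, and $p+\epsilon$ of exactly the third and second. Condition (3) persists for small $\epsilon$. So the new tuple $\phi^\epsilon$ is a chain of length $l+1$.

Away from the punctures, $\phi^\epsilon\to\phi$. In the coordinate $z=p+\epsilon\zeta$, the tuple $\phi^\epsilon/\rho\epsilon$ converges to the tuple of Lemma \ref{bubble}, followed by zeros. Lemma \ref{glue} completes the proof.
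\end{proof}

\begin{lem}\label{close}
If there is a chain of length $2g-2$ and index at least $d$, then some closed Riemann surface of genus $g$ carries a minimal tuple of index at least $d+g$.
\end{lem}
\begin{proof}
Group the punctures into the $g$ pairs
\[
(0,p_1),\ (\infty,p_2),\ (p_3,p_4),\ \dots,\ (p_{2g-3},p_{2g-2}).
\]
For each pair, some $\phi_i$ has a pole at both points, and some $\phi_i$ is regular at the second point. Choose coordinates $z_j,w_j$ centered at the points of the $j$th pair. The two vectors of residues satisfy the hypotheses of Lemma \ref{neck}. Let $c^j\in\C^n$ be the vector that the lemma provides.

Identifying the points of each pair gives a stable curve $X_0$ of genus $g$. Let $X_q$ be its smoothing by $z_jw_j=q$ at every node. The spaces of holomorphic quadratic differentials on $X_q$ form a holomorphic vector bundle, which extends over $q=0$ \cite{Mas}. Its fiber at $0$ consists of the differentials with at most double poles at the punctures, and equal leading coefficients at paired points. Near the $j$th node, a holomorphic section has the form $F(z_j,w_j)\,dz_j^2/z_j^2$ with $F$ holomorphic on a bidisk.

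Extend the $\phi_i$ to holomorphic sections $\Phi_i$ with sum zero. If $\phi_i$ has residues $\rho_i$ and $\rho_i'$ at the $j$th pair, then the function $F$ of $\Phi_i$ is
\[
\rho_iz_j+\rho_i'w_j+O(|z_j|^2+|w_j|^2).
\]
Next, take the $1$-form on $\hat\C$ with simple poles of residue $\pm1$ at the $j$th pair and no other poles. Extend its square to a holomorphic section $\Psi_j$. This section has $F(0,0)=1$ at the $j$th node, and $F(0,0)=0$ at the others. On $X_q$ with $q=\epsilon^2$, define the minimal tuple
\[
\phi_i^\epsilon=\Phi_i+\epsilon\sum_jc_i^j\,\Psi_j.
\]
Away from the nodes, $\phi^\epsilon\to\phi$. In the coordinate given by $z_j=\epsilon\zeta$ and $w_j=\epsilon/\zeta$, the tuple $\phi^\epsilon/\epsilon$ converges on $\C^*$ to the unstable tuple of Lemma \ref{neck}. Now apply Lemma \ref{glue} to the punctured sphere and the $g$ necks.
\end{proof}

\subsection{Proofs of Theorems D and B}
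\begin{proof}[Proof of Theorem D]
Let $n=4$. The tuple of Proposition \ref{octa} is a chain of length $4$ and index at least $3$. If $g\geq3$, apply Lemma \ref{split} a total of $2g-6$ times, and then Lemma \ref{close}. The index is at least $3+(2g-6)+g=3g-3$.

If $g=2$, pull the tuple of Proposition \ref{octa} back to the double cover branched at the six punctures. This is the Bolza surface $y^2=z^5-z$. The simple poles disappear, variations lift, and $Q$ is multiplied by $2$. So the index is at least $3$.

Let $n=3$, and put $\psi=dz^2/(z^3-z)$. Then $(\psi,-\psi,0)$ is a chain of length $2$. Apply Lemma \ref{split} a total of $2g-4$ times, and then Lemma \ref{close}. The index is at least $3g-4$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take the tuples of Theorem D, appending zeros if $n>4$, and apply Proposition \ref{transfer}. For the upper bound, plurisubharmonicity of $\E_\sigma$ \cite{Tro,To} implies that a subspace on which the Hessian is negative definite contains no complex line. Its real dimension is therefore at most $3g-3$.
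\end{proof}

\begin{proof}[Proof of Corollary B]
We use the following case of \cite[Theorem B]{SS}. Let $\Phi$ be the Higgs field of a stable traceless Higgs bundle of rank $m$ on $S$, with $\operatorname{tr}\Phi^2=0$ and with distinct eigenvalues outside a finite set. Integrating the real parts of the eigenvalues gives a multivalued minimal surface in $\R^m$. Suppose that its area has index at least $d$, among traceless variations whose coordinates are permuted by the monodromy in the same way as the eigenvalues. Then for large $R$, the equivariant minimal surface associated with $R\Phi$ has index at least $d$.

Let $k=\lfloor m/2\rfloor$. Take a tuple from Theorem D, with $n=4$ if $k\geq4$ and $n=3$ if $k=3$. Append zeros to obtain $k$ differentials. Then perturb them, keeping the sum zero, so that they are non-zero and distinct. By Lemma \ref{glue}, the lower bound on the index persists.

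The Hitchin section \cite{Hi2} contains a stable Higgs bundle with characteristic polynomial $\lambda^{m-2k}\prod_i(\lambda^2-\phi_i)$, and the Higgs fields $R\Phi$ give Hitchin representations. The eigenvalues are generically distinct, and $\operatorname{tr}\Phi^2=2\sum_i\phi_i=0$. Up to scale, the minimal surface in $\R^m$ is $(u_1,-u_1,\dots,u_k,-u_k)$, followed by $0$ if $m$ is odd. The variations $(w_1,-w_1,\dots,w_k,-w_k)$ are traceless and have the required monodromy. By Lemma \ref{cutoff}, we may take them to vanish near the points where eigenvalues collide. So the theorem above applies with $d=3g-3$ if $m\geq8$, and with $d=3g-4$ if $m=6,7$. The upper bound $3g-3$ again follows from \cite{To}.
\end{proof}

\end{document}
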